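\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}^*(k)}
\newcommand{\Ho}{{\mathcal H}^*(k)}
\newcommand{\Jv}{J^{\vee}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Primitives and quasi-shuffle algebras]{Primitives, Borel generators, and isomorphisms of quasi-shuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field of characteristic $p>0$, a theorem of N.~Kuhn classifies the quasi-shuffle Hopf algebras of connected graded commutative algebras of finite type by the underlying vector spaces with their $p$th power maps. His proof rests on the noncommutative Witt vectors of Goerss, Lannes, and Morel.

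We give a short, self-contained proof by linear algebra. The main point is that the generators in Borel's structure theorem can be chosen so that they and their iterated $p$th powers span a space containing every primitive.

Kuhn's classification of split free Hopf algebras, and his lifting theorem, follow from the same observation.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

\subsection{An overview}

Throughout, $k$ is a perfect field of characteristic $p>0$. The quasi-shuffle algebra $\Jv(A)$ is the cofree Hopf algebra on a connected graded commutative $k$--algebra $A$. When $A$ is the cohomology of a space $X$, it is the cohomology of $\Omega\Sigma X$. Kuhn \cite{kuhn} showed that, up to isomorphism, $\Jv(A)$ remembers the $p$th power map of $A$ and nothing else about the product. It follows that the Hopf algebra $H^*(\Omega\Sigma X;k)$ depends only on the stable homotopy type of $X$. Bauer \cite{bauer} has applied the theorem to iterated loop spaces.

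Kuhn reaches this result through a classification of certain cocommutative Hopf algebras. He starts from the theorem of Goerss, Lannes, and Morel \cite{glm} on projective cocommutative Hopf algebras, and extends it by a change of ground field and a limit argument. He then passes from projective Verschiebung modules to general ones, using Hopf algebra kernels and quotients.

The proof given here needs none of this. To map a Hopf algebra $H$ to $\Jv(B)$, it is enough to give an algebra map $H\ra B$, and such a map can be defined on generators. We choose the generators compatibly with the filtration of $H$ by the subspaces
$$ E_r=\{x \mid x^{p^r}\text{ is primitive}\},$$
and this one choice controls what the map does to primitives. The only fact about the structure of $H$ that is needed is an elementary lemma on derivations, which we prove.

\subsection{The setting, and Kuhn's theorem}

Vector spaces are non-negatively graded and of finite type, subspaces are graded, elements are homogeneous, and commutativity is meant in the graded sense. A bar denotes the part in positive degrees. Following \cite{kuhn}, we write $\A$ for the category of connected commutative algebras, $\Ho$ for the category of connected commutative Hopf algebras, and $\Jv\colon\A\ra\Ho$ for the right adjoint of the forgetful functor. For $H\in\Ho$, the primitives are denoted by $PH$, and $QH=\bar H/\bar H^2$.

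\begin{defn}
An {\em $F$--module} is a vector space $N$ with $N_0=0$, together with additive maps $F\colon N_n\ra N_{pn}$ that satisfy $F(\lambda x)=\lambda^pFx$ for $\lambda\in k$ and vanish when $p$ and $n$ are both odd. Maps of $F$--modules are linear maps commuting with $F$.
\end{defn}

For $A\in\A$, the formula $Fx=x^p$ makes $\bar A$ an $F$--module. Our goal is the following statement, which is \cite[Theorem 1.8]{kuhn}.

\begin{thm}[Kuhn] \label{main thm}
For algebras $A,B\in\A$, these three conditions are equivalent.

\smallskip
\noindent{\bf (a)} The $F$--modules $\bar A$ and $\bar B$ are isomorphic.

\smallskip
\noindent{\bf (b)} The algebras $\Jv(A)$ and $\Jv(B)$ are isomorphic.

\smallskip
\noindent{\bf (c)} The Hopf algebras $\Jv(A)$ and $\Jv(B)$ are isomorphic.
\end{thm}

Here (c) $\Rightarrow$ (b) is trivial and (b) $\Rightarrow$ (a) is a dimension count. The difficulty lies in (a) $\Rightarrow$ (c).

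\begin{rem}
As reported in \cite[Remark 1.9]{kuhn}, Newman and Radford \cite{nr} had essentially obtained (a) $\Leftrightarrow$ (c) under a nilpotence hypothesis on $\bar A$.
\end{rem}

\subsection{Generators that account for the primitives}

Everything will be deduced from the next theorem.

\begin{thm} \label{gen thm}
Every $H\in\Ho$ has an $F$--submodule $L$, with $PH\subset L\subset\bar H$, such that for all $B\in\A$, each $F$--module map $L\ra\bar B$ extends to an algebra map $H\ra B$.
\end{thm}

To apply it, recall that $\Jv(B)$ is the tensor coalgebra on $\bar B$, with primitives $\bar B$. The counit of the adjunction is an algebra map $\pi\colon\Jv(B)\ra B$ that is the identity on $\bar B$. (See \S\ref{tensor sec}.)

\begin{cor} \label{lift cor}
Let $H\in\Ho$ and $B\in\A$. For every $F$--module map $g\colon\bar H\ra\bar B$, there is a Hopf algebra map $G\colon H\ra\Jv(B)$ that agrees with $g$ on $PH$.
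\end{cor}

\begin{proof}
Extend $g|_L$ to an algebra map $\phi\colon H\ra B$, and let $G$ be its adjoint. If $x$ is primitive, then so is $Gx$, and $Gx=\pi Gx=\phi x=gx$ because $x\in L$.
\end{proof}

\begin{proof}[Proof of {\rm (a) $\Rightarrow$ (c)} in Theorem \ref{main thm}]
Let $f\colon\bar A\ra\bar B$ be an isomorphism of $F$--modules. Apply Corollary \ref{lift cor} with $H=\Jv(A)$ and $g=f\pi$. We get a Hopf algebra map $G\colon\Jv(A)\ra\Jv(B)$ that restricts to $f$ on primitives. A map of tensor coalgebras that is bijective on primitives is bijective (Lemma \ref{coalg lem}).
\end{proof}

\begin{rem}
Without the condition $PH\subset L$, Theorem \ref{gen thm} is a form of Borel's structure theorem \cite{borel}, \cite[Theorem 7.11]{mm}; compare also May \cite{may}. We do not assume that theorem. Our contribution is the extra condition, which we have not found in the literature, and the choice of generators that secures it. The passage from an algebra map to a Hopf algebra isomorphism is the one Kuhn uses in characteristic $0$ \cite[\S6.1]{kuhn}. Theorem \ref{gen thm} is what allows that argument to work in characteristic $p$.
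\end{rem}

\subsection{Split Hopf algebras}

Although Kuhn's classification is no longer needed for Theorem \ref{main thm}, it too follows quickly from Corollary \ref{lift cor}.

\begin{defn}
Call $H\in\Ho$ {\em split} if $PH$ is a retract of the $F$--module $\bar H$, and {\em cofree} if $H$ is isomorphic, as a coalgebra, to a tensor coalgebra.
\end{defn}

The next result is \cite[Theorems 1.20(a) and 1.21]{kuhn}, in dual form.

\begin{thm}[Kuhn] \label{split thm}
Let $N$ be an $F$--module.

\smallskip
\noindent{\bf (a)} Up to isomorphism, there is exactly one split cofree $K(N)\in\Ho$ whose $F$--module of primitives is $N$.

\smallskip
\noindent{\bf (b)} For every $H\in\Ho$ and every $F$--module map $g\colon\bar H\ra N$, there is a Hopf algebra map $H\ra K(N)$ that agrees with $g$ on $PH$.
\end{thm}

\subsection{Organization of the paper}

Section \ref{background sec} collects standard facts, with proofs. Theorem \ref{gen thm} is proved in \S\ref{gen sec}, which completes the hard implication of Theorem \ref{main thm}. The dimension count and Theorem \ref{split thm} are treated in \S\ref{proofs sec}. In \S\ref{examples sec} we work an example and note that (a) $\Leftrightarrow$ (c) holds without the finite type hypothesis.

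\section{Background material} \label{background sec}

\subsection{The Frobenius map} \label{frob sec}

On a commutative algebra, $F$ is a ring homomorphism. It commutes with algebra maps, and acts on a tensor product of algebras as $F\otimes F$. Since $k$ is perfect, $F$ carries subspaces to subspaces.

For $H\in\Ho$ we therefore have $\Delta F=(F\otimes F)\Delta$. Hence $F$ preserves $PH$, and the image $F^rH$ is a sub-Hopf algebra of $H$. Its decomposables are $F^r(\bar H^2)$, and its augmentation ideal $F^r\bar H$ is zero in degrees below $p^r$.

\subsection{Tensor coalgebras and the functor $\Jv$} \label{tensor sec}

For a vector space $N$ with $N_0=0$, let $T(N)=\bigoplus_{n\geq0}N^{\otimes n}$ with the deconcatenation coproduct. Its space of primitives is $N$. We write $[a_1|\cdots|a_n]$ for $a_1\otimes\cdots\otimes a_n$, and $\pi\colon T(N)\ra k\oplus N$ for the projection. If $C$ is a connected coalgebra, each linear map $\phi\colon\bar C\ra N$ lifts through $\pi$ to a unique coalgebra map $G\colon C\ra T(N)$. On $\bar C$ it is given by
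\begin{equation} \label{lift eq}
G=\sum_{n\geq1}\phi^{\otimes n}\bar\Delta^{(n)},
\end{equation}
where $\bar\Delta^{(n)}\colon\bar C\ra\bar C^{\otimes n}$ is the iterated reduced coproduct.

The Hopf algebra $\Jv(A)$ is $T(\bar A)$, with product the coalgebra map lifting
$$T(\bar A)\otimes T(\bar A)\xra{\pi\otimes\pi}A\otimes A\ra A.$$
Thus $\pi$ is an algebra map. Uniqueness of lifts shows that this product is unital, associative, and commutative, and that the lift of an algebra map $H\ra A$, for $H\in\Ho$, is multiplicative. This is the adjunction; see \cite{nr} or \cite[\S5]{kuhn}.

\begin{lem} \label{coalg lem}
A map $G$ of connected coalgebras that is injective on primitives is injective. A coalgebra map $T(M)\ra T(N)$ that is bijective on primitives is bijective.
\end{lem}

\begin{proof}
Suppose that $x\neq0$ has least degree in $\ker G$. Then $G\otimes G$ kills $\bar\Delta x$, and $G$ is injective below the degree of $x$. So $x$ is primitive, a contradiction. The second statement follows, as $T(M)$ and $T(N)$ then have the same finite dimension in each degree.
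\end{proof}

The remaining two lemmas of this section are not used for (a) $\Rightarrow$ (c). The first is well known; see, for example, \cite[\S3.1]{gx}.

\begin{lem} \label{letter lem}
In $\Jv(A)$ one has $F[a_1|\cdots|a_n]=[Fa_1|\cdots|Fa_n]$.
\end{lem}

\begin{proof}
The projection of $\Jv(A)$ onto its summand $\bar A^{\otimes m}$ factors as
$$\Jv(A)\xra{\Delta^{(m)}}\Jv(A)^{\otimes m}\xra{\pi^{\otimes m}}A^{\otimes m}\ra\bar A^{\otimes m}.$$
The first two arrows are algebra maps, so they commute with $F$. The last arrow commutes with $F^{\otimes m}$.
\end{proof}

\subsection{The structure of $F$--modules}

The next lemma is a version of the structure theorem for graded modules over $k[t]$; compare \cite[\S2.3]{kuhn}. Write $\chi(N)$ for the Poincar\'e series of $N$.

\begin{lem} \label{cyclic lem}
An $F$--module $N$ is a direct sum of cyclic $F$--modules, and is determined up to isomorphism by the series $\chi(F^rN)$, $r\geq0$.
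\end{lem}

\begin{proof}
Choose elements $x_i\in N$ giving a basis of $N/FN$, in such a way that, for every $r$, those lying in $\ker F^r$ span the image of $\ker F^r$. The map $F^r$ induces a semilinear bijection
$$N/(FN+\ker F^r)\ra F^rN/F^{r+1}N,$$
so the nonzero $F^rx_i$ give a basis of the target. As $r$ varies, they form a basis of $N$. Thus $N$ is the direct sum of the cyclic modules generated by the $x_i$.

The number of $x_i$ of degree $n$ with $F^rx_i\neq0$ is the dimension of $F^rN/F^{r+1}N$ in degree $p^rn$. These finite numbers determine how many summands generated in degree $n$ there are of each dimension, finite or infinite.
\end{proof}

\section{Choosing generators, and the proof of Theorem \ref{gen thm}} \label{gen sec}

\subsection{A lemma on derivations}

A monomial in an ordered family of elements of a commutative algebra will be called {\em restricted} if all exponents are less than $p$, and elements of odd degree have exponent at most $1$.

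The following lemma is classical. Part (b) is \cite[Proposition 4.21]{mm}, and the use of invariant derivations is familiar from the theory of group schemes \cite[Chapter 11]{waterhouse}.

\begin{lem} \label{der lem}
Let $H\in\Ho$, and let $x_1,x_2,\ldots\in\bar H$ give a basis of $QH$.

\smallskip
\noindent{\bf (a)} The restricted monomials in the $x_i$ are a basis of $H$ as a module over $FH$.

\smallskip
\noindent{\bf (b)} $PH\cap\bar H^2\subset F\bar H$.
\end{lem}

\begin{proof}
The $x_i$ generate the algebra $H$, so the restricted monomials span $H$ over $FH$. We may assume that $|x_1|\leq|x_2|\leq\cdots$. Let $\lambda_i\colon H\ra k$ be the linear form that kills $k\oplus\bar H^2$ and has $\lambda_i(x_j)=\delta_{ij}$, and put
$$\partial_i=(\lambda_i\otimes1)\Delta\colon H\ra H.$$
From $\lambda_i(ab)=\lambda_i(a)\epsilon(b)+\epsilon(a)\lambda_i(b)$ we get
$$\partial_i(ab)=(\partial_ia)b+(-1)^{|x_i||a|}a(\partial_ib).$$
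Hence $\partial_i$ kills $p$th powers and is $FH$--linear. Moreover, $\partial_ia=\lambda_i(a)$ if $a$ is primitive or if $|a|\leq|x_i|$. In particular, $\partial_ix_j=\delta_{ij}$ for $j\leq i$.

Let $z=\sum c_mm$ be a nonempty homogeneous sum of distinct restricted monomials $m$ with nonzero coefficients $c_m\in FH$. We show that $z\neq0$ by induction on the degree. This is clear if only $m=1$ occurs. Otherwise, let $x_i$ be the last generator that occurs. Each $m$ has the form $m'x_i^e$, with $m'$ a monomial in earlier generators, and $\partial_im=\pm e\,m'x_i^{e-1}$. Since $e<p$, the element $\partial_iz$ is a nonempty sum of the same kind, of lower degree. So $\partial_iz\neq0$, and (a) follows.

We have also shown that any $z\notin FH$ has $\partial_iz\neq0$ for some $i$. But if $z\in PH\cap\bar H^2$, then $\partial_iz=\lambda_i(z)=0$ for all $i$. This gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{gen thm}}

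For $r\geq0$, put
$$D=\bar H^2,\qquad E_r=\{x\in\bar H\mid F^rx\in PH\},\qquad P_r=PH\cap F^r\bar H=F^rE_r.$$
Lemma \ref{der lem}(b), applied to the Hopf algebra $F^rH$, says that
\begin{equation} \label{prim eq}
P_r\cap F^rD\subset P_{r+1}.
\end{equation}
We have $E_0\subset E_1\subset\cdots\subset\bar H$. By successively enlarging complements, choose subspaces $X_0\subset X_1\subset\cdots\subset X$ with
\begin{equation} \label{choice eq}
E_r=X_r\oplus(E_r\cap D)\ \text{ for all } r,\qquad \bar H=X\oplus D.
\end{equation}
Let $L=X+FX+F^2X+\cdots$.

\medskip
\noindent{\em Step 1: $P_r\subset F^rL$ for all $r$. In particular, $PH\subset L$.}

By \eqref{choice eq} and \eqref{prim eq},
$$P_r=F^rX_r+F^r(E_r\cap D)\subset F^rX+P_{r+1}.$$
Iterating gives $P_r\subset F^rL+P_s$ for all $s>r$, and $P_s$ is zero in degrees below $p^s$.

\medskip
\noindent{\em Step 2: $F^rX\cap F^rD\subset F^{r+1}L$ for all $r$.}

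Suppose that $F^rx=F^rd$ with $x\in X$ and $d\in D$. Then $F^r(x-d)=0$, so $x-d\in E_r$, and \eqref{choice eq} forces $x\in X_r$. Thus $F^rx$ lies in $P_r\cap F^rD$, which is contained in $P_{r+1}\subset F^{r+1}L$ by \eqref{prim eq} and Step 1.

\medskip
\noindent{\em Step 3: $F$--module maps out of $L$ extend to $H$.}

Let $U$ be the free commutative algebra on the vector space $L$, modulo the relations $x^p=Fx$ for $x\in L$. An $F$--module map $L\ra\bar B$ extends to an algebra map $U\ra B$. So it suffices to show that the natural map $U\ra H$ is an isomorphism.

As $F^r\bar H=F^rX+F^rD$, we can choose a family $Y_r$ in $F^rX$ giving a basis of $Q(F^rH)=F^r\bar H/F^rD$. Let $Y$ be the disjoint union of the $Y_r$. By Step 2, $Y_r$ spans $F^rL$ modulo $F^{r+1}L$, and so $Y$ spans $L$. The restricted monomials in $Y$ therefore span $U$: a factor $y^p$ can be replaced by $Fy$, a linear combination of elements of $Y$, and this shortens the monomial.

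On the other hand, Lemma \ref{der lem}(a), applied to $H,FH,\dots,F^{s-1}H$, shows that the restricted monomials in $Y_0,\dots,Y_{s-1}$ are a basis of $H$ over $F^sH$. Since $F^sH$ agrees with $k$ in degrees below $p^s$, the restricted monomials in $Y$ are a basis of $H$ over $k$. Thus $U\ra H$ carries a spanning family to a basis, and is an isomorphism. \qed

\section{Proofs of Theorems \ref{main thm} and \ref{split thm}} \label{proofs sec}

\subsection{The end of the proof of Theorem \ref{main thm}}

Only (b) $\Rightarrow$ (a) remains. As in \cite[\S6.2]{kuhn}, we use Poincar\'e series. Lemma \ref{letter lem} gives $F^r\Jv(A)=T(F^r\bar A)$, whence
$$\chi(F^r\Jv(A))=\frac{1}{1-\chi(F^r\bar A)}.$$
The algebra $\Jv(A)$ thus determines every $\chi(F^r\bar A)$. By Lemma \ref{cyclic lem}, it determines the $F$--module $\bar A$. \qed

\subsection{Proof of Theorem \ref{split thm}}

We construct $K(N)$ as a retract of a quasi-shuffle algebra.

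First, $N$ is an $F$--module summand of $\bar B$ for some $B\in\A$. If $N$ is cyclic with basis $x,Fx,\dots,F^jx$, take $B=k[x]/(x^{p^j+1})$, and if $N$ is cyclic of infinite dimension, take $B=k[x]$. In either case, the $x^m\in\bar B$ with $m\notin\{1,p,p^2,\dots\}$ span a complementary submodule. In general, use Lemma \ref{cyclic lem}, and let $\bar B$ be the direct sum of the resulting augmentation ideals, with products between different summands equal to zero.

Let $e$ be an idempotent $F$--module endomorphism of $\bar B$ with image $N$. Corollary \ref{lift cor}, with $g=e\pi$, gives a Hopf algebra endomorphism $\theta$ of $\Jv(B)$ that restricts to $e$ on $\bar B$. Fitting's lemma, applied in each degree, gives
$$\Jv(B)=K\oplus I,\qquad K=\bigcap_m\im\theta^m,\qquad I=\bigcup_m\ker\theta^m.$$
In any bounded range of degrees, $K$ and $I$ are the image and kernel of a single Hopf algebra map $\theta^m$. So $K$ is a sub-Hopf algebra, $I$ is a Hopf ideal, and the projection $\rho\colon\Jv(B)\ra K$ is a Hopf algebra map. Since $N\subset K$ and $\ker e\subset I$, we have $PK=K\cap\bar B=N$.

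The $F$--module map $e\pi$ retracts $\bar K$ onto $N$, so $K$ is split. The coalgebra maps
$$T(N)\subset T(\bar B)\xra{\ \rho\ }K\qquad\text{and}\qquad K\subset T(\bar B)\xra{T(e)}T(N)$$
are the identity on primitives. Both are injective by Lemma \ref{coalg lem}, and hence bijective by finite type. So $K$ is cofree, and we set $K(N)=K$.

For (b), regard $g$ as a map to $\bar B$, apply Corollary \ref{lift cor}, and compose with $\rho$.

Finally, let $H$ be split and cofree with $PH\simeq N$. Apply (b) to a retraction $\bar H\ra PH\simeq N$. The resulting map $H\ra K(N)$ is bijective on primitives, so it is an isomorphism by Lemma \ref{coalg lem}. This proves the uniqueness in (a). \qed

\subsection{The cocommutative versions}

Degreewise duality exchanges commutative and cocommutative Hopf algebras, $F$--modules and Verschiebung modules, primitives and indecomposables, and cofree coalgebras and free algebras. It turns Theorem \ref{main thm} into \cite[Theorem 1.12]{kuhn}. It turns Theorem \ref{split thm} into \cite[Theorems 1.20(a) and 1.21]{kuhn}, with Kuhn's $H(M)$ equal to $K(M^{\vee})^{\vee}$.

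The free product decomposition of \cite[Theorem 1.20(b)]{kuhn} is then formal. If $M=\bigoplus_iM(i)$, the free product of the $H(M(i))$ is a free algebra with indecomposables $M$, and it is split by the sum of the given sections. By uniqueness, it is $H(M)$. If $M(i)$ is indecomposable, then so is $H(M(i))$, because $Q$ takes free products to direct sums and vanishes only on $k$.

\section{An example and a related result} \label{examples sec}

\subsection{An example: a product of spheres and a wedge of spheres}

Once $X$ is chosen, the isomorphism in Theorem \ref{main thm} can be computed from \eqref{lift eq}.

\begin{ex}
Let $A=k[x,y]/(x^2,y^2)$ with $|x|$ and $|y|$ even. Let $\bar B$ have basis $x,y,z$, with $|z|=|x|+|y|$ and all products zero. On both $\bar A$ and $\bar B$ we have $F=0$. Let $f$ send $x,y,xy$ to $x,y,z$.

In $H=\Jv(A)$ we have $E_0=\bar A$ and $E_1=\bar H$, so $L=X$ can be any complement to $\bar H^2$ containing $\bar A$. The decomposables of weight one in each of $x$ and $y$ are spanned by
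$$[x]\cdot[y]=[x|y]+[y|x]+[xy],$$
so we may arrange that $[x|y]\in X$. The algebra map $\phi\colon H\ra B$ extending $f\pi|_L$ kills $[x|y]$ and $[x]\cdot[y]$, and sends $[xy]$ to $z$. Hence $\phi[y|x]=-z$, and
$$G[x|y]=[x|y],\qquad G[y|x]=[y|x]-[z].$$
\end{ex}

\subsection{Algebras that are not of finite type}

The equivalence (a) $\Leftrightarrow$ (c) of Theorem \ref{main thm} holds for all connected graded commutative algebras. Indeed, (c) $\Rightarrow$ (a) follows by taking primitives. For the converse, \S\ref{gen sec} applies as written, once the generators in Lemma \ref{der lem} are indexed by a totally ordered set, in nondecreasing order of degree. It remains to replace the dimension count in Lemma \ref{coalg lem}. By \eqref{lift eq}, $G[a_1|\cdots|a_n]$ equals $[fa_1|\cdots|fa_n]$ plus shorter tensors, so $G$ is bijective whenever $f$ is.

\end{document}
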